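\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{An almost standard solution to the $A-B$ slice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krushkal proved that an $n$-component link with trivial linking numbers is weakly $A-B$ slice: it satisfies Freedman's $A-B$ slice condition if the $2n$ embeddings involved are not required to be standard. We show that much of this requirement can be kept. If the components are unknotted, as the requirement forces them to be, then $n+1$ of the embeddings can be made standard, including one from each decomposition. At the same time, the complement of every one of the $2n$ embeddings is diffeomorphic to the opposite side of its decomposition. For the Borromean rings five of the six embeddings are standard, and the sixth differs from a standard one only in the way it is glued to its complement.
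\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Topological surgery in dimension $4$ works for the good fundamental groups \cite{F0}, \cite{FQ}, and the general case reduces to that of free groups. Freedman conjectured \cite{F1} that it fails for non-abelian free groups. In \cite{F2}, \cite{F3} he turned this into a question about links, the $A-B$ slice problem. (A counterexample to the closely related disk embedding conjecture has recently been announced in \cite{O}. Nothing below depends on it.)

The problem concerns decompositions $D^4=A\cup B$ which extend the genus one Heegaard splitting of $S^3$. Two things are asked of an $A-B$ slice link $L$ with $n$ components. First, there have to be $n$ decompositions $(A_i,B_i)$ and disjoint embeddings ${\phi}_i\co A_i\to D^4$, ${\psi}_i\co B_i\to D^4$, attached along $L$ and along its untwisted parallel copy. Second, each of these embeddings has to be {\em standard}, that is, it has to extend to a homeomorphism of $D^4$. The second condition is the one that records the action of the free group. In this language Freedman's conjecture says that the Borromean rings are not $A-B$ slice.

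The known positive results for the Borromean rings give up one of the two conditions. Krushkal \cite{K1} dropped the second, and proved that every link with trivial linking numbers is {\em weakly} $A-B$ slice. Wherever his solution uses a non-trivial decomposition, both sides are embedded in a non-standard way. He showed in \cite{K2} that the Borromean rings do not bound disjoint standard copies of his side $B$. Freedman and Krushkal \cite{FK2}, \cite{FK3} relaxed the first condition instead. For a family of generalized Borromean rings they found solutions which are standard in a homotopy sense, but in which the $2$-handles have self-intersections.

In this paper all maps are disjoint smooth embeddings, and we ask how much of the second condition can be recovered. That condition is often summarized by one of its consequences: the complement of ${\phi}_i(A_i)$ is a copy of $B_i$, and the complement of ${\psi}_i(B_i)$ is a copy of $A_i$; see \cite[section 2]{K1} and \cite[section 2]{FK3}. We call an embedding with this property {\em almost standard} (definition \ref{standard}). Our main result is the following.

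\begin{thm} \label{main} \sl
Let $L=(l_1,\ldots,l_n)$ be a link in $S^3$ with trivial linking numbers. Let $L_0$ be a sublink whose components bound disjoint disks in $D^4$, each of them unknotted. Then $L$ has a weak $A-B$ slicing $\{{\phi}_i,{\psi}_i\}$ such that
\begin{enumerate}
\item if $l_i$ is in $L_0$, both ${\phi}_i$ and ${\psi}_i$ are standard;
\item if $l_i$ is any other unknotted component, ${\phi}_i$ is standard and ${\psi}_i$ is almost standard.
\end{enumerate}
\end{thm}

Without (1) and (2) this is the theorem of \cite{K1}. The hypothesis on linking numbers is necessary, and no embedding attached to a knotted component is almost standard. So a link has a weak $A-B$ slicing with all embeddings almost standard {\em if and only if} its components are unknotted and its linking numbers vanish. The same conditions characterize the links which have a weak $A-B$ slicing with all ${\phi}_i$ standard. Taking $L_0$ to be a single component, one gets $n+1$ standard embeddings for every such link. For the central examples one gets more.

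\begin{cor} \label{Borromean} \sl
The Borromean rings have a weak $A-B$ slicing in which five embeddings are standard and the sixth is almost standard. More generally, suppose an $n$-component link has unknotted components and trivial linking numbers, and becomes an unlink when some component is deleted. Then it has a weak $A-B$ slicing with $2n-1$ standard embeddings and one almost standard embedding.
\end{cor}

This covers all Brunnian links with at least three components. It also covers the links obtained from the Hopf link by iterated Bing doubling of one component, such as those used in \cite{FK3}. If Freedman's conjecture is true then the number five is optimal, since six would mean that the Borromean rings are $A-B$ slice. We do not decide the conjecture.

The construction also bears on a question from \cite{K1}, \cite{K2}. The embedding of a side of a decomposition in $D^4$ is {\em robust} if every link bounding disjoint standard copies of it is homotopically trivial in the sense of Milnor \cite{M}. The question is whether every decomposition has a robustly embedded side. It is known \cite{K2} that robustness of an embedding is not determined by the diffeomorphism type of the embedded side. We show that even the diffeomorphism types of both sides cannot single out a robust one.

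\begin{thm} \label{robust} \sl
There are decompositions $D^4=A\cup B=\widetilde A\cup\widetilde B$ and diffeomorphisms $A\cong\widetilde A$, $B\cong\widetilde B$, equal to the identity on $S^3$, such that neither $A\hookrightarrow D^4$ nor $\widetilde B\hookrightarrow D^4$ is robust.
\end{thm}

The proof of theorem \ref{main} treats one component at a time, and it has three ingredients. The first is that the complement of everything embedded so far is itself a side of a decomposition, and is tautologically standard. The opposite side is made of the earlier pieces. If those embed in thickened surfaces as abstract manifolds, then it embeds in a collar. The second ingredient cuts the new side down so that it, too, embeds in a thickened surface, which allows the induction to continue. The third is a formal identity which trades embeddings in a collar for almost standard embeddings.

The geometric input is Krushkal's decomposition from \cite{K1}. The idea of inserting a decomposition into a $2$-handle is due to Freedman and Lin \cite{FL}, and the ordering of submanifolds by inclusion up to isotopy is taken from \cite{FK1}. Standard embeddings which link one another were exploited earlier, by different methods, in \cite{K3}.

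Section \ref{ABslice} contains the definitions and some necessary conditions. Two operations on decompositions are introduced in section \ref{operations}. They are used in section \ref{decompositions} to build the decompositions that we need. Theorem \ref{main} is proved in section \ref{proof}, and theorem \ref{robust} in section \ref{robust section}.

\section{The $A-B$ slice problem and standard embeddings} \label{ABslice}

We work in the smooth category and round corners without comment. Near $S^3$, all submanifolds and maps are taken to be products with respect to the radial collar.

\begin{definition}
A {\em decomposition} of $D^4$ consists of compact codimension zero submanifolds $A,B$ which cover $D^4$ and intersect exactly in their common frontier. The sets $\partial^+A=A\cap S^3$ and $\partial^+B=B\cap S^3$ are required to be the solid tori of the standard genus one Heegaard splitting.

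Let $L'=(l'_1,\ldots,l'_n)$ be an untwisted parallel copy of $L=(l_1,\ldots,l_n)$. A {\em weak $A-B$ slicing} of $L$ is a collection of decompositions $(A_i,B_i)$ and embeddings ${\phi}_i\co A_i\to D^4$, ${\psi}_i\co B_i\to D^4$ with pairwise disjoint images. The images meet $S^3$ in ${\phi}_i(\partial^+A_i)$ and ${\psi}_i(\partial^+B_i)$, which are tubular neighborhoods of $l_i$ and $l'_i$ respectively.
\end{definition}

\begin{definition} \label{standard}
Let $D^4=A\cup B$ be a decomposition. An embedding ${\psi}\co (B,\partial^+B)\to (D^4,S^3)$ is {\em standard} if it extends to a diffeomorphism of $D^4$ isotopic to the identity. It is {\em almost standard} if there is a diffeomorphism
$${\psi}'\co A\longrightarrow \overline{D^4\smallsetminus{\psi}(B)}$$
such that ${\psi}'|_{\partial^+A}$ and ${\psi}|_{\partial^+B}$ together form a diffeomorphism of $S^3$. The same terms are used for embeddings of $A$.
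\end{definition}

A standard embedding is almost standard. The difference is that ${\psi}$ and ${\psi}'$ need not agree on the $3$-manifold $A\cap B$. The definition of an $A-B$ slice link \cite{F3}, \cite{K1} asks only for extensions to homeomorphisms, so our standard embeddings are standard in that sense as well.

The next proposition accounts for the hypotheses of theorem \ref{main}. Its last part applies to the solution for the Borromean rings in \cite{K1}, and shows that two of the embeddings there are not even almost standard.

\begin{proposition} \label{necessary} \sl
Suppose $L$ has a weak $A-B$ slicing.
\begin{enumerate}
\item The linking numbers of $L$ are trivial.
\item If ${\phi}_i$ or ${\psi}_i$ is almost standard, then $l_i$ is unknotted.
\item If $L$ is the Borromean rings and $A_2,A_3$ are $2$-handles, then neither ${\phi}_1$ nor ${\psi}_1$ is almost standard.
\end{enumerate}
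\end{proposition}

{\em Proof.} Part (1) is \cite[Proposition 3.1]{K1}. In (2), the exterior of $l_i$ is a solid torus.

For (3), note that $l_2\cup l_3$ is the Bing double of the core of the solid torus complementary to $l_1$. It bounds disjoint disks in the complement of ${\phi}_1(A_1)$. If ${\phi}_1$ is almost standard, apply ${\psi}_1\circ({\phi}'_1)^{-1}$ to these disks. The result is a pair of disks in ${\psi}_1(B_1)$ bounded by a Bing double of $l'_1$, possibly twisted. Together with the original two disks, they slice the Borromean rings with one component Bing doubled. This is impossible, since that link has a non-zero Milnor invariant of length four \cite{M}, \cite{FL}. The argument for ${\psi}_1$ is the same. \qed

\section{Operations on decompositions} \label{operations}

Let $D$ and $D_{1/2}$ be the disks of radius $1$ and $1/2$ about $0\in{\mathbb C}$. Write $D^4=D\times D$, and set
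$$V=\partial D\times D,\qquad {\tau}(z,w)=(w,z).$$
Then $S^3=V\cup{\tau}V$, and ${\tau}$ is isotopic to the identity.

A {\em side} is a compact codimension zero submanifold $X\subset D^4$ with $X\cap S^3=V$. Its {\em dual} is the side
$$X^*={\tau}\big(\overline{D^4\smallsetminus X}\big).$$
Thus $(X,{\tau}X^*)$ is a decomposition, and $X^{**}=X$. The simplest sides are the collar and the $2$-handle,
$$C=\{(z,w): |z|\geq 1/2,\ |w|\leq|z|\},\qquad H=C^*=C\cup(D_{1/2}\times D_{1/2}).$$

We will compare sides both as submanifolds and as abstract manifolds.

\begin{definition}
For sides $X,Y$, write
\begin{itemize}
\item $X\leq Y$ if an ambient isotopy of $D^4$, fixed near $S^3$, moves $X$ into $Y$;
\item $X\preceq Y$ if there is an embedding $X\to Y$ equal to the identity near $V$;
\item $X\cong Y$ if there is a diffeomorphism $X\to Y$ equal to the identity near $V$.
\end{itemize}
Let $T_g=S_g\times D$, where $S_g$ is the orientable surface of genus $g$ with boundary $\partial D$. This manifold contains $V$, and $X\preceq T_g$ is defined in the same way. A side $X$ is {\em large} if $X^*\preceq C$.
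\end{definition}

These relations are transitive, and $X\leq Y$ implies $X\preceq Y$. Taking complements shows that $X\leq Y$ if and only if $Y^*\leq X^*$. Every side contains a thin collar, so $C\leq X$, and dually $X\leq H$. Also $C\preceq T_g$ for all $g$.

A disk in $D^4$ is {\em unknotted} if it is isotopic, relative to its boundary, to a disk pushed in from $S^3$. Spanning disks for an unknot in $S^3$ are unique up to isotopy. Therefore two unknotted disks with the same boundary are ambiently isotopic relative to $S^3$.

\begin{lemma} \label{disk} \sl
If a side $X$ misses an unknotted disk bounded by the core of ${\tau}V$, then $X\leq C$.
\end{lemma}

{\em Proof.} After an isotopy the disk is $0\times D$. Then $X^*$ contains a neighborhood of $D\times 0$ and a thin collar on $V$. The handle $H$ can be isotoped into their union, so $H\leq X^*$. \qed

\smallskip

Let $c_1=1/4$, $c_2=-1/4$, and let $d_k\subset D_{1/2}$ be the disk of radius $1/8$ about $c_k$. The embeddings
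$$e_k\co D^4\longrightarrow D_{1/2}\times d_k,\qquad e_k(z,w)=(z/2,\ c_k+w/8),$$
parametrize two parallel $2$-handles attached to $C$. Inserting a side into each of them, define
\begin{equation} \label{join}
X\vee Y=C\cup e_1(X)\cup e_2(Y).
\end{equation}
The dual operation is $X\wedge Y=(X^*\vee Y^*)^*$, so that
\begin{equation} \label{deMorgan}
(X\vee Y)^*=X^*\wedge Y^*,\qquad (X\wedge Y)^*=X^*\vee Y^*.
\end{equation}
To describe it directly, let ${\Pi}$ be the pair of pants $\overline{D_{1/2}\smallsetminus(d_1\cup d_2)}$ and let $e'_k={\tau}e_k{\tau}$. Since $D^4=C\cup{\tau}C\cup(D_{1/2}\times D_{1/2})$, one has
\begin{equation} \label{meet}
X\wedge Y=C\cup({\Pi}\times D_{1/2})\cup e'_1(X)\cup e'_2(Y).
\end{equation}
In words, $X\vee Y$ consists of $X$ and $Y$ attached to two parallel copies of the core of $V$. In $X\wedge Y$ they are attached to the two legs of a thickened pair of pants.

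\begin{lemma} \label{rules} \sl
Let $X,Y$ be sides.
\begin{enumerate}
\item Both operations preserve each of the relations $\leq$, $\preceq$, $\cong$ in each argument.
\item $X\vee Y$ and $Y\vee X$ are ambiently isotopic relative to $S^3$.
\item $X\vee C\leq X$, $\ X\wedge Y\leq X$, and $X\wedge Y\leq Y$.
\item If $X\preceq T_g$ and $Y\preceq T_h$, then $X\wedge Y\preceq T_{g+h}$.
\item If $X$ and $Y$ are large, so is $X\wedge Y$.
\end{enumerate}
\end{lemma}

{\em Proof.} (1) An isotopy of $D^4$ fixed near $S^3$ can be carried out inside the ball $e_k(D^4)$ or $e'_k(D^4)$, and extended by the identity. This deals with $\leq$. In (\ref{join}) and (\ref{meet}), the copies of $X$ and $Y$ meet the rest only along their copies of $V$. So embeddings and diffeomorphisms which are the identity near $V$ also extend by the identity.

(2) Choose an isotopy $f_t$ of $D$, supported in the interior of $D_{1/2}$, which moves $d_1,d_2$ by translations around the circle $|w|=1/4$ until they have traded places. Let ${\rho}\co[0,1]\to[0,1]$ equal $1$ on $[0,1/2]$ and $0$ near $1$. The isotopy $(z,w)\mapsto(z,f_{t{\rho}(|z|)}(w))$ is fixed near $S^3$ and preserves $C$. At $t=1$ it interchanges $e_1$ and $e_2$.

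(3) The collar $e_2(C)$ can be absorbed into $C$, so $X\vee C$ is isotopic to $C\cup e_1(X)$. Expanding $d_1$ until it fills $D_{1/2}$ gives an isotopy to $C\cup\frac12X$, and a radial isotopy takes this to $X$. Hence
$$X\vee C\leq X\leq X\vee C\leq X\vee Y.$$
By (2), also $Y\leq X\vee Y$. The statements about $\wedge$ follow by duality.

(4) The manifold $C\cup({\Pi}\times D_{1/2})$ is the product of a pair of pants and a disk. The parametrizations of $V$, $e'_1(V)$ and $e'_2(V)$ agree with this product structure. Attaching $T_g$ and $T_h$ along the last two gives $T_{g+h}$.

(5) By (\ref{deMorgan}), (1) and (3), we have $(X\wedge Y)^*=X^*\vee Y^*\preceq C\vee C\leq C$. \qed

\section{Construction of the decompositions} \label{decompositions}

We start from Krushkal's example. To keep track of the framings we include a short proof, based on the simplified handle diagram in \cite{K2}.

\begin{proposition}[{\cite[Lemmas 5.1 and 5.2]{K1}}] \label{gadget} \sl
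There is a large side $G$ with $G\preceq T_1$.
\end{proposition}

{\em Proof.} Let $(a,u,v)$ be the Borromean rings in the equator of $S^4=D_-\cup D_+$, and let $v'$ be an untwisted parallel copy of $v$. Both $u\cup v$ and $a\cup v'$ are unlinks. Push disjoint spanning disks for the first into $D_-$, and for the second into $D_+$. Thicken them to $2$-handles $h_u,h_v\subset D_-$ and $h_a,h_{v'}\subset D_+$. Set
$$A=\overline{D_-\smallsetminus(h_u\cup h_v)}\,\cup\, h_{v'},\qquad
B=\overline{D_+\smallsetminus(h_a\cup h_{v'})}\,\cup\, h_u\cup h_v.$$
In Kirby notation, $A$ has dots on $u,v$ and a zero framing on $v'$, while $B$ has dots on $a,v'$ and zero framings on $u,v$.

The union $A\cup B$ is the $4$-ball complementary to $h_a=D\times D$. Identify it with $D^4$ by a diffeomorphism which is the identity on the boundary. Then $(A,B)$ is a decomposition. The solid torus $\partial^+A=V$ is the zero-framed neighborhood of $a$, and $\partial^+B$ is the rest of $\partial h_a$.

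We use the following observation three times. Suppose a $2$-handle is attached to a $4$-manifold $W$ along the boundary of a disk in $\partial W$, with the framing given by the disk. The result is $W\natural(S^2\times D^2)$, and it embeds in $W$ by a map which is the identity away from a neighborhood of the disk.

In $A$, the curve $v'$ is a longitude of the dotted circle $v$. It therefore bounds such a disk, disjoint from $\partial^+A$. So $A$ embeds, relative to $\partial^+A$, in $\overline{D_-\smallsetminus(h_u\cup h_v)}$. This manifold, with the zero-framed attaching curve $a$, is the usual picture of the thickened punctured torus $T_1$; see \cite{FL} or \cite[section 4]{K1}.

In $B$, the curve $v$ is a longitude of the dotted circle $v'$. So $B$ embeds, relative to $\partial^+B$, in
$$\overline{D_+\smallsetminus(h_a\cup h_{v'})}\cup h_u\ \subset\ \overline{D_+\smallsetminus h_a}\cup h_u.$$
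Since $a\cup u$ is an unlink, the observation applies to $h_u$ in the manifold on the right. Thus $B$ embeds, relative to $\partial^+B$, in $\overline{D_+\smallsetminus h_a}$, which is a collar on $\partial^+B$. Take $G=A$. \qed

\begin{lemma} \label{thinning} \sl
Let $X$ be a large side and let $g\geq1$. There is a large side $Q$ with $Q\leq X$ and $Q\preceq T_g$.
\end{lemma}

{\em Proof.} Put $G_1=G$ and $G_{k+1}=G_k\wedge G$. By lemma \ref{rules} (4) and (5), $G_g$ is large and $G_g\preceq T_g$. Then $Q=X\wedge G_g$ is large. By lemma \ref{rules} (3) it satisfies $Q\leq X$ and $Q\leq G_g\preceq T_g$. \qed

\smallskip

It will be important that $g$ can be chosen independently of $X$. The next lemma is the source of almost standard embeddings.

\begin{lemma} \label{exchange} \sl
Let $X$ and $Y$ be large sides. There are sides $P,\widetilde P$ such that
$$P\cong\widetilde P,\qquad P^*\cong\widetilde P^*,\qquad P\leq X,\qquad \widetilde P^*\leq Y.$$
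\end{lemma}

{\em Proof.} Let $U$ and $W$ be the images of embeddings of $X^*$ and $Y^*$ in $C$ which are the identity near $V$. They are sides, and
$$U\cong X^*,\qquad W\cong Y^*,\qquad U\leq C,\qquad W\leq C.$$
Define
$$P=(Y^*\wedge X)\vee(W\wedge U^*),\qquad \widetilde P=(Y^*\wedge U^*)\vee(W\wedge X).$$
By (\ref{deMorgan}), the duals are
$$P^*=(Y\vee X^*)\wedge(W^*\vee U),\qquad \widetilde P^*=(Y\vee U)\wedge(W^*\vee X^*).$$

Now apply lemma \ref{rules}. The expressions for $P^*$ and $\widetilde P^*$ differ by interchanging the diffeomorphic sides $X^*$ and $U$, so $P^*\cong\widetilde P^*$. Interchanging $Y^*$ and $W$ in the expression for $P$ gives
$$P\cong(W\wedge X)\vee(Y^*\wedge U^*)\cong\widetilde P.$$
Finally,
$$P\leq X\vee W\leq X\vee C\leq X,\qquad \widetilde P^*\leq Y\vee U\leq Y\vee C\leq Y. \qed$$

\section{Proof of theorem \ref{main}: passing to the complement} \label{proof}

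For each component $m$ of a link $K$, fix an orientation preserving, zero-framed parametrization $j_m\co V\to S^3$ of a tubular neighborhood. These neighborhoods are taken to be disjoint. If $m$ is unknotted, $j_m$ extends to a diffeomorphism $h_m$ of $D^4$ isotopic to the identity.

Let $X$ be a side or $T_g$. A {\em placement} of $X$ on $m$ is an embedding $f\co X\to D^4$ with $f^{-1}(S^3)=V$ and $f|_V=j_m$. If $X\preceq Y$, then the image of a placement of $Y$ contains a placement of $X$. If $X\leq Y$, then the image of a standard placement of $Y$ contains a standard placement of $X$.

\begin{lemma} \label{surfaces} \sl
Let $K$ have trivial linking numbers, and suppose that disjoint disks in $D^4$ are given for some of its components. For all sufficiently large $g$ there are disjoint placements of $T_g$ on the remaining components, missing these disks.
\end{lemma}

{\em Proof.} Choose connected oriented surfaces for the remaining components, in general position. List all the surfaces as $F_1,F_2,\ldots$, with the disks first. The algebraic intersection number of any two is a linking number, so it vanishes.

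Suppose $F_i$ meets $F_j$, where $i<j$. Join two points of $F_i\cap F_j$ of opposite signs by an arc in $F_i$ which avoids all other intersection points, and tube $F_j$ along this arc. This removes two intersection points and creates none. It keeps $F_j$ oriented and does not change the disks. After finitely many steps the surfaces are disjoint.

Add small handles to give all surfaces other than the disks the same genus $g$. The zero framing of a knot extends over any oriented surface that it bounds in $D^4$. So tubular neighborhoods of the surfaces give the placements. \qed

\smallskip

The following lemma turns a non-standard embedding of the old pieces into a standard embedding of a new one.

\begin{lemma} \label{complement} \sl
Let $m$ be an unknotted component of $K$, and let $f_1,\ldots,f_k$ be disjoint placements of sides $X_1,\ldots,X_k$ on other components. Suppose the same sides also have disjoint placements $f'_1,\ldots,f'_k$, on the same components, which miss an unknotted disk ${\Delta}$ bounded by $m$. Then some large side has a standard placement on $m$ which is disjoint from all $f_i(X_i)$.
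\end{lemma}

{\em Proof.} Let $E$ be the solid torus $\overline{S^3\smallsetminus j_m(V)}$. Choose a collar $S^3\times[0,{\epsilon}]$ in $D^4$ so thin that ${\Delta}$ and all the given placements are products in it. In particular $f_i$ and $f'_i$ agree there. Set
$$N=(E\times[0,{\epsilon}])\cup\bigcup_i f_i(X_i),\qquad N'=(E\times[0,{\epsilon}])\cup\bigcup_i f'_i(X_i).$$
The identity of $E\times[0,{\epsilon}]$ and the maps $f'_if_i^{-1}$ define a diffeomorphism $N\to N'$.

Consider the side $Z=h_m^{-1}\big(\overline{D^4\smallsetminus N}\big)$. Its dual is
$$Z^*={\tau}h_m^{-1}(N)\cong{\tau}h_m^{-1}(N').$$
The side on the right misses the unknotted disk ${\tau}h_m^{-1}({\Delta})$, whose boundary is the core of ${\tau}V$. By lemma \ref{disk}, $Z^*\preceq C$. So $Z$ is large.

The restriction of $h_m$ is a standard placement of $Z$ on $m$. Its image meets the sets $f_i(X_i)$ only in a compact part of its frontier, away from $S^3$. A small ambient isotopy, pushing this part of the frontier into $h_m(Z)$, makes the image disjoint from them. \qed

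\smallskip

{\em Example.} This lemma already gives five standard embeddings for the Borromean rings. The curves $l_2,l'_2,l_3,l'_3$ form an unlink. Place $G$, $G^*$, $H$, $C$ on them, in this order, in the standard way inside neighborhoods of disjoint unknotted disks.

The curves $l_1$ and $l_3$ also bound disjoint unknotted disks, in whose complement $l_2$ bounds a genus one surface. Re-embed $H$ near the disk for $l_3$, $G$ near the surface, and $G^*$ and $C$ in thin collars. These second placements miss the disk for $l_1$. They serve only to verify the hypothesis of the lemma, and are then discarded. We get a large side $Z$, placed in the standard way on $l_1$ and disjoint from the first four placements. Its dual can be placed in a thin collar on $l'_1$.

The general case is an iteration of this argument.

\begin{proposition} \label{induction} \sl
Let $K$ be a link with trivial linking numbers, and let $K_0$ be a sublink bounding disjoint unknotted disks. Let $m_1,\ldots,m_r$ be the unknotted components which are not in $K_0$. The following holds for all sufficiently large $g$.

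Suppose each component $m$ other than $m_1,\ldots,m_r$ is assigned a side $X_m\preceq T_g$. Then there are large sides $Q_1,\ldots,Q_r$ and pairwise disjoint placements of the $X_m$ on $m$ and of the $Q_k$ on $m_k$, such that every placement on an unknotted component is standard.
\end{proposition}

{\em Proof.} For each $k$ choose an unknotted disk ${\Delta}_k$ bounded by $m_k$. These disks may intersect each other and the disks for $K_0$. By $r+1$ applications of lemma \ref{surfaces}, every sufficiently large $g$ has the following properties.
\begin{enumerate}
\item[(a)] There are disjoint placements of $T_g$ on the components of $K\smallsetminus K_0$ which miss the disks for $K_0$.
\item[(b)] For each $k$, there are disjoint placements of $T_g$ on the components of $K\smallsetminus m_k$ which miss ${\Delta}_k$.
\end{enumerate}

We first place the sides $X_m$. Thin neighborhoods of the disks for $K_0$ are standard placements of $H$. Since $X_m\leq H$, they contain standard placements of the sides assigned to $K_0$. If $m$ is knotted, place $X_m$ inside the copy of $T_g$ given by (a). All these placements are disjoint.

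Suppose that large sides $Q_1,\ldots,Q_{k-1}$, each satisfying $Q_i\preceq T_g$, have been given standard placements on $m_1,\ldots,m_{k-1}$, and that all placements made so far are disjoint. Every side placed so far is $\preceq T_g$. By (b), these sides have another collection of disjoint placements, on the same components, which miss ${\Delta}_k$. Lemma \ref{complement} now gives a large side $Z$ with a standard placement on $m_k$, disjoint from the placements already made.

By lemma \ref{thinning} there is a large side $Q_k\leq Z$ with $Q_k\preceq T_g$. The standard placement of $Z$ contains a standard placement of $Q_k$. This completes the inductive step. \qed

\smallskip

{\em Proof of theorem} \ref{main}. The link $K=L\cup L'$ has trivial linking numbers. Its sublink $K_0=L_0\cup L'_0$ bounds disjoint unknotted disks, namely the given disks and their parallel copies. Choose $g$ as in proposition \ref{induction}. The side $G_g$ from the proof of lemma \ref{thinning} satisfies $G_g\preceq T_g$ and $G_g^*\preceq C\preceq T_g$. Whenever $l_i$ is knotted or belongs to $L_0$, assign $G_g$ to $l_i$ and $G_g^*$ to $l'_i$. Apply the proposition.

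For these indices $i$, let $(A_i,B_i)=(G_g,{\tau}G_g^*)$. Let ${\phi}_i$ be the placement on $l_i$, and let ${\psi}_i$ be ${\tau}$ followed by the placement on $l'_i$. Both are standard if $l_i$ is in $L_0$. This proves (1).

For any other index $i$, we have standard placements of a large side $X$ on $l_i$ and of a large side $Y$ on $l'_i$. Take $P,\widetilde P$ from lemma \ref{exchange}, together with diffeomorphisms
$$p\co P\longrightarrow\widetilde P,\qquad q\co P^*\longrightarrow\widetilde P^*$$
equal to the identity near $V$. Set $(A_i,B_i)=(P,{\tau}P^*)$.

Since $P\leq X$, there is a standard placement ${\phi}_i$ of $A_i$ inside the image of $X$. Since $\widetilde P^*\leq Y$, there is a standard placement of $\widetilde P^*$ inside the image of $Y$. Let $h$ be a diffeomorphism of $D^4$ extending the latter placement, and define
$${\psi}_i=h\circ q\circ{\tau}\co B_i\longrightarrow D^4,\qquad {\psi}'_i=h\circ{\tau}\circ p\co A_i\longrightarrow D^4.$$
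The image of ${\psi}_i$ is $h(\widetilde P^*)$. The closure of its complement is $h({\tau}\widetilde P)$, which is the image of ${\psi}'_i$. On $S^3$ both maps are restrictions of $h\circ{\tau}$. So ${\psi}_i$ is almost standard, which proves (2).

Each of the $2n$ embeddings has its image inside a different one of the disjoint placements given by proposition \ref{induction}. Hence they form a weak $A-B$ slicing of $L$. \qed

\smallskip

Corollary \ref{Borromean} is the case where $L_0$ is an unlink of $n-1$ components.

\smallskip

{\em Remark.} In any weak $A-B$ slicing, the components for which both embeddings are standard form an $A-B$ slice sublink. The best conceivable form of theorem \ref{main} would therefore allow $L_0$ to be an arbitrary $A-B$ slice sublink. We have not proved this. What the argument needs from $L_0$ is a smooth $A-B$ slicing whose sides are sufficiently flexible as abstract manifolds, and we do not know whether every $A-B$ slice link has one.

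\section{Robust embeddings} \label{robust section}

{\em Proof of theorem} \ref{robust}. Apply proposition \ref{induction} to the Borromean rings, with $K_0$ empty. It gives large sides $Q_1,Q_2,Q_3$ with disjoint standard placements on the three components. By lemma \ref{rules}, the side $Q=(Q_1\wedge Q_2)\wedge Q_3$ is large, and $Q\leq Q_k$ for each $k$. So the Borromean rings bound three disjoint standard copies of $Q$.

Apply lemma \ref{exchange} with $X=Y=Q$, and set
$$(A,B)=(P,{\tau}P^*),\qquad(\widetilde A,\widetilde B)=(\widetilde P,{\tau}\widetilde P^*).$$
Then $A\cong\widetilde A$ and $B\cong\widetilde B$, by diffeomorphisms equal to the identity on $S^3$. Since $P\leq Q$ and $\widetilde P^*\leq Q$, the Borromean rings bound three disjoint standard copies of $A$, and also three disjoint standard copies of $\widetilde B$. This link is homotopically essential \cite{M}, so neither embedding is robust. \qed

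\smallskip

Suppose that every decomposition does have a robustly embedded side. Then that side is $B$ in the first decomposition of theorem \ref{robust}, and $\widetilde A$ in the second. The two decompositions are assembled from the same two manifolds. Any rule for finding the robust side must therefore use the map by which they are glued.

\end{document}
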